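\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Abundance with projective base locus]{Abundance for compact complex manifolds with projective base locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact complex manifold, K\"ahler or not, has a good minimal model or a Mori fiber space as soon as the stable base locus of its canonical bundle is projective. There is no restriction on the dimension, on $\kappa$, or on $\nu$. Without the hypothesis on the base locus, abundance fails for a fourfold with $(\kappa,\nu)=(0,1)$.
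\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are complex analytic. They are not assumed to be algebraic or K\"ahler unless we say so.

The Kodaira dimension $\kappa(X)$ and the numerical dimension $\nu(X)$ (Definition \ref{defn: nu}) make sense for every compact complex manifold $X$. So one may ask:

\begin{ques}[Abundance]
Which compact complex manifolds satisfy $\kappa(X)=\nu(X)$? Which of those with $\kappa(X)\geq 0$ have a good minimal model?
\end{ques}

The abundance conjecture says that all projective manifolds do. For threefolds this is due to Miyaoka and Kawamata, who treated the case $(\kappa,\nu)=(0,1)$ by moving a pluricanonical divisor infinitesimally \cite{Miy88,Kaw92}. Liu and Xu \cite{LX25} carried this method to higher dimensions. They proved that a projective manifold with $\kappa\geq 0$ and $\nu\leq 1$ has a good minimal model if its dimension is at most $5$, and in any dimension if the non-vanishing conjecture holds.

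In 2026, OpenAI removed the restriction on $\nu$ \cite{Ope26b}, and proved non-vanishing and abundance for projective varieties \cite{Ope26a}. Alternative arguments were given by Cao--P\u{a}un \cite{CP26} and Hu--Ji--Liu \cite{HJL26}. For the corresponding developments on compact K\"ahler varieties, see \cite{HX26,Ope26c,HW26,HL26}. All these results assume that there is an ample or K\"ahler class on the whole of $X$. Some hypothesis is necessary: Wilson \cite{Wil81} constructed a compact complex fourfold whose canonical ring is not finitely generated.

\medskip

\noindent\textbf{Main theorems.} We show that a polarization is needed only on the stable base locus $\Bb(K_X):=\bigcap_{m>0}\Bs|mK_X|$. A compact analytic set is called \emph{projective} if, with its reduced structure, it carries an ample line bundle. This line bundle need not extend to any neighborhood of the set, even an infinitesimal one.

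\begin{thm}\label{thm: main}
Let $X$ be a compact complex manifold such that $\Bb(K_X)$ is projective. Then $X$ has a good minimal model or a Mori fiber space. In particular, $\kappa(X)=\nu(X)$, and the canonical ring of $X$ is finitely generated.
\end{thm}

Compared with \cite[Theorem 1.1]{LX25}, Theorem \ref{thm: main} has no bound on $\dim X$ or $\nu(X)$. Compared with the 2026 results, it does not require $X$ to be projective, K\"ahler, or bimeromorphic to a K\"ahler manifold. Since compact curves are projective, we obtain a statement with no projectivity hypothesis at all:

\begin{cor}\label{cor: curves}
Let $X$ be a compact complex manifold such that $\dim\Bs|mK_X|\leq 1$ for some $m>0$. Then the conclusions of Theorem \ref{thm: main} hold.
\end{cor}

The theorem of Zariski and Fujita \cite{Fjt83} says that a line bundle which is ample on its base locus is semi-ample. For log canonical (lc) divisors we can replace ``ample'' with ``nef'':

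\begin{thm}\label{thm: criterion}
Let $(X,B)$ be a compact lc pair. Assume that $\Bb(K_X+B)$ is projective and that $(K_X+B)\cdot C\geq 0$ for every curve $C\subset\Bb(K_X+B)$. Then $K_X+B$ is semi-ample.
\end{thm}

A variant of Wilson's construction shows that the hypothesis on the base locus cannot be dropped, even in the range considered by Liu and Xu:

\begin{thm}\label{thm: example}
For every $n\geq 4$ there is a compact complex manifold $X$ of dimension $n$ such that $K_X$ is nef, $\kappa(X)=0$, and $\nu(X)=1$.
\end{thm}

Theorems \ref{thm: main} and \ref{thm: criterion} follow from the next two statements. The first is what we prove, and its proof uses only results available before 2026. The second is quoted.

\begin{thm}\label{thm: technical}
Assume that the conclusion of Theorem \ref{thm: nv} holds in dimension $\leq n-1$. Let $(X,B)$ be a compact lc pair of dimension $n$ such that $\kappa(K_X+B)\geq 0$ and $\Bb(K_X+B)$ is projective. Then:
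\begin{enumerate}
\item $(X,B)$ has a good log minimal model. If $(X,B)$ is klt, it has a good minimal model.
\item If $(K_X+B)\cdot C\geq 0$ for every curve $C\subset\Bb(K_X+B)$, then $K_X+B$ is semi-ample.
\end{enumerate}
\end{thm}

\begin{thm}[{Non-vanishing, \cite{Ope26a}; see also \cite[Theorem 1.2]{HJL26}}]\label{thm: nv}
A projective manifold with pseudo-effective canonical divisor has $\kappa\geq 0$.
\end{thm}

The sources of Theorem \ref{thm: nv} are recent preprints. In dimension $\leq 3$ it is classical, so Theorem \ref{thm: technical} holds for $n\leq 4$ independently of them.

The usual vanishing and extension theorems are not available on $X$, and neither is the cone theorem. Our proof has three ingredients.
\begin{itemize}
\item[(i)] A lifting theorem (Theorem \ref{thm: lifting}) which uses Hodge theory only over the base locus. As in \cite{Kaw92,LX25}, we lift through infinitesimal neighborhoods using the Du Bois property. To go beyond $\nu=1$, we take a fractional power of the section being lifted, a device that goes back to Levine \cite{Lev83}. The last step is modeled on \cite{Fjt83}.
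\item[(ii)] A minimal model program (MMP) whose contractions are constructed on a divisor and then extended to $X$, as in the work of Das--Hacon--P\u{a}un on K\"ahler fourfolds \cite{DHP24}. We scale by a class that exists only on this divisor. Choosing the scaling class generically is an idea of Koll\'ar \cite{Kol21}.
\item[(iii)] The induction on fixed components from \cite[Section 5]{BCHM10} and \cite{Bir10}.
\end{itemize}
The closest predecessor of (i) is \cite{Ope26b}, which treats a projective $X$ and a divisor with no moving part by means of Hodge modules. See also \cite{CP26} for an analytic approach, and \cite{Amb14} for extension from the non-lc locus.

\section{Preliminaries}

Our terminology for the MMP is that of \cite{KM98}, and that of \cite{Fuj22,DHP24} in the analytic category.

\subsection{Pairs and models}

Line bundles are written additively. A \emph{$\Qq$-line bundle} is an element of $\operatorname{Pic}\otimes\Qq$, and similarly for $\Rr$. It is \emph{semi-ample} if it is a non-negative combination of globally generated line bundles. A \emph{general member} of a semi-ample $\Qq$-line bundle $M$ is $\frac1lD$, where $l\geq 2$ is sufficiently divisible and $D\in|lM|$ is general. We write $\vee$ and $\wedge$ for the coefficientwise maximum and minimum of divisors.

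\begin{defn}
A \emph{pair} $(X,B)$ is a normal compact variety $X$ with a $\Qq$-divisor $B\geq 0$ such that $K_X+B$ is $\Qq$-Cartier. Here $K_X$ stands for the canonical sheaf. Log discrepancies are denoted by $a(E,X,B)$. An lc pair is \emph{dlt} if it is log smooth outside a closed analytic subset that contains no lc center. We call $X$ \emph{$\Qq$-factorial} if $K_X$ and all Weil divisors on $X$ are $\Qq$-Cartier.
\end{defn}

\begin{defn}
Let $(X,B)$ be an lc pair and $X\dashrightarrow X'$ a bimeromorphic map. Let $B'$ be the strict transform of $B$ plus the reduced exceptional divisor of $X'\dashrightarrow X$. We call $(X',B')$ a \emph{good log minimal model} of $(X,B)$ if it is a $\Qq$-factorial dlt pair, $K_{X'}+B'$ is semi-ample, and $a(D,X,B)<a(D,X',B')$ for every prime divisor $D$ on $X$ that is contracted. If moreover $X\dashrightarrow X'$ extracts no divisor, we call it a \emph{good minimal model}.
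\end{defn}

\subsection{Iitaka dimensions}

\begin{defn}\label{defn: nu}
For a compact complex manifold $X$, let $\nu(X)$ be the largest integer $k\geq 0$ such that $\limsup_{m\to\infty}h^0(X,mK_X+A)/m^k>0$ for some line bundle $A$. If there is no such $k$, let $\nu(X):=-\infty$. For projective $X$ this is Nakayama's $\kappa_\sigma(K_X)$, as used in \cite{LX25}.
\end{defn}

\begin{lem}\label{lem: nu}
If a compact complex manifold $X$ has a good minimal model $X'$, then $\kappa(X)=\nu(X)$ and the canonical ring of $X$ is finitely generated.
\end{lem}
\begin{proof}
The canonical rings of $X$ and $X'$ agree, so they are finitely generated. A line bundle $A$ on $X$ has a reflexive transform $A'$ on $X'$, and $h^0(X,mK_X+A)\leq h^0(X',mK_{X'}+A')$. Let $rK_{X'}$ be Cartier and free. For $m$ in a fixed class modulo $r$, the right side counts sections of twists of a fixed coherent sheaf on the image of $|rK_{X'}|$. So it is $O(m^{\kappa(X)})$.
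\end{proof}

\subsection{Preliminaries on the analytic MMP}

For projective morphisms of complex spaces we freely use the negativity lemma, relative Kawamata--Viehweg vanishing, and the relative base point free theorem \cite{Nak87,Fuj22}. We also need the following results.

\begin{thm}[{\cite{Fuj22}, \cite[Theorems 1.3 and 1.4]{DHP24}}]\label{thm: analytic mmp}
Let $g: X\to Y$ be a projective bimeromorphic morphism of normal varieties, not necessarily compact, and let $(X,B)$ be klt.
\begin{enumerate}
\item The relative log canonical algebra of $(X,B)$ is locally finitely generated over $Y$.
\item If $Y$ is compact and $X$ is $\Qq$-factorial, we may run a $(K_X+B)$-MMP over $Y$ with scaling of a $g$-ample divisor, and it terminates.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 2]{Fjk75}}]\label{thm: fujiki}
Let $A$ be an effective Cartier divisor on a complex space $X$, and $f: A\to A'$ a proper surjective morphism. Assume that $\Oo_A(-A)$ is $f$-ample and that $R^1f_*\Oo_A(-kA)=0$ for all $k>0$. Then there is a complex space $X'\supset A'$ and a proper morphism $X\to X'$ which extends $f$ and induces an isomorphism $X\setminus A\cong X'\setminus A'$.
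\end{thm}

The next lemma is standard dlt adjunction; see \cite[Chapter 16]{Kol+92}, \cite[Corollary 5.25]{KM98} and \cite[Theorems 4.16 and 4.19]{Kol13}. The proofs are local on $X$ and hold in the analytic category (cf.\ \cite{Fuj22}).

\begin{lem}\label{lem: adjunction}
Let $(X,\Delta)$ be a $\Qq$-factorial dlt pair and $S\leq\lfloor\Delta\rfloor$ a reduced divisor which is projective.
\begin{enumerate}
\item $(K_X+\Delta)|_S\sim_\Qq K_S+\Delta_S$ for a projective semi-log canonical (slc) pair $(S,\Delta_S)$.
\item $(X,\Delta)$ has finitely many lc centers. Each lc center $V\subset S$ is normal, and adjunction $K_V+\Theta=(K_X+\Delta)|_V$ gives a dlt pair $(V,\Theta)$. The divisor $\lfloor\Theta\rfloor$ is the union of the lc centers strictly contained in $V$. The coefficients of $\Theta$ lie in a DCC set which depends only on the coefficients of $\Delta$.
\end{enumerate}
\end{lem}

\subsection{Preliminaries on projective varieties}

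\begin{thm}[{\cite[Theorem 1.19]{Fuj14}}]\label{thm: cone}
The cone and contraction theorems hold for a projective slc pair $(S,\Delta_S)$. In particular, each $(K_S+\Delta_S)$-negative extremal ray is spanned by a curve $C$ with $-(K_S+\Delta_S)\cdot C\leq 2\dim S$. Each negative extremal face is spanned by finitely many such rays and has a contraction $f: S\to W$, with $W$ projective and $f_*\Oo_S=\Oo_W$. Line bundles that vanish on the face descend to $W$.
\end{thm}

\begin{thm}[{Ambro--Fujino, \cite[Theorem 5.6.2]{Fuj17}}]\label{thm: vanishing}
Let $(T,D)$ be a projective simple normal crossing pair with $D$ a boundary, and let $T\xrightarrow{\pi}S\xrightarrow{f}W$ be morphisms of projective schemes. Let $N$ be a line bundle such that $N\sim_\Qq K_T+D+\pi^*H$, where $H$ is $f$-ample. Then $R^if_*(\pi_*N)=0$ for all $i>0$.
\end{thm}

\begin{defn}
We denote by $(\mathrm G_d)$ the following two statements in dimension $\leq d$.
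\begin{enumerate}
\item For every projective $\Qq$-factorial dlt pair $(V,\Theta)$ with \emph{real} coefficients and $K_V+\Theta$ pseudo-effective, some $(K_V+\Theta)$-MMP terminates.
\item For every projective lc pair $(V,\Theta)$ with $K_V+\Theta$ nef, $K_V+\Theta$ is semi-ample.
\end{enumerate}
By \cite[Theorem 4.3]{FG14}, (2) implies the same statement for projective slc pairs.
\end{defn}

\subsection{Supported pairs}

\begin{defn}\label{defn: supported}
A \emph{supported pair} $(X,\Delta;M,F)$ consists of a $\Qq$-factorial dlt pair $(X,\Delta)$, a semi-ample $\Qq$-line bundle $M$, and a $\Qq$-divisor $F\geq 0$, such that
$$L:=K_X+\Delta\sim_\Qq M+F,$$
and $S:=\Supp F$ is projective and contained in $\lfloor\Delta\rfloor$. We keep the letters $L$ and $S$ with this meaning.
\end{defn}

If $t\geq 0$ is rational and $M_t$ is a general member of $tM$, then
\begin{equation}\label{eq: add M}
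(X,\Delta+M_t;(1+t)M,F)
\end{equation}
is again a supported pair, and its log canonical divisor is $L+tM$.

Given a supported pair, let $\pi: U\to X$ be a projective log resolution which is an isomorphism over the general point of every lc center. Write $K_U+\Delta_U=\pi^*L$, and let $R$ be the strict transform of $\lfloor\Delta\rfloor-S$. Put
$$\Delta_\lambda:=\Delta_U-R+\lambda\pi^*F,\qquad J_\lambda:=\pi_*\Oo_U(-\lfloor\Delta_\lambda\rfloor),\qquad T_\lambda:=\lfloor\Delta_\lambda\rfloor-\lfloor\Delta_{\lambda-}\rfloor,$$
where $\lambda-$ means $\lambda-\epsilon$ with $0<\epsilon\ll 1$. Thus $T_\lambda$ is the sum of the components of $\pi^*F$ whose coefficient in $\Delta_\lambda$ is an integer. It is projective, and it is non-zero only for a discrete set of rational numbers $\lambda$. We have
\begin{equation}\label{eq: floor}
-\lfloor\Delta_\lambda\rfloor\sim_\Qq K_U+R+\{\Delta_\lambda\}-\pi^*(L+\lambda F),
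\end{equation}
and no two of $T_\lambda$, $R$, $\{\Delta_\lambda\}$ have a common component.

\begin{lem}\label{lem: filtration}
We have $J_{0-}=\Oo_X$ and $J_0=\Oo_X(-S)$. If $rF$ is Cartier, then $J_{\lambda+r}=J_\lambda(-rF)$. For every $\lambda\geq 0$,
$$J_{\lambda-}/J_\lambda\cong\pi_*\Oo_{T_\lambda}(T_\lambda-\lfloor\Delta_\lambda\rfloor).$$
In particular, this quotient is an $\Oo_S$-module.
\end{lem}
\begin{proof}
The divisor $-\lfloor\Delta_{0-}\rfloor$ is effective and exceptional. The divisor $-\lfloor\Delta_0\rfloor$ is an effective exceptional divisor minus the strict transform of $S$. With the projection formula, this gives the first three assertions.

For the isomorphism it suffices to show that $R^i\pi_*\Oo_U(-\lfloor\Delta_\lambda\rfloor)=0$ for $i>0$. If $R=0$, this is relative Kawamata--Viehweg vanishing, by \eqref{eq: floor}. In general, $\pi$ maps every stratum of $R$ bimeromorphically onto its image. So the vanishing follows from the restriction sequence for a component of $R$, by induction on the dimension and on the number of components.
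\end{proof}

\section{A special case}

In this section we prove the following theorem. It needs no assumption on lower dimensional varieties.

\begin{thm}\label{thm: lifting}
Let $(X,\Delta;M,F)$ be a supported pair. If $L|_S$ is semi-ample, then $L$ is semi-ample.
\end{thm}

The key point is the next lemma, which kills the obstruction to lifting a section by one step of the filtration $J_\lambda$.

\begin{lem}\label{lem: root}
Let $(U,T+\Gamma)$ be a log smooth lc pair of dimension $n$, where $T$ is reduced and projective. Let $P$ be a line bundle on $U$, and $G$ an integral divisor whose positive part is supported in $T+\Gamma$. Assume that
$$N:=P-G\sim_\Qq K_U+T+\Gamma+bP$$
for some rational number $0<b<1$. Let $U_i\subset U$ be open sets covering $T$, and let $\sigma_i\in H^0(U_i,P)$ satisfy the following.
\begin{enumerate}
\item The $\sigma_i|_T$ glue to a section of $P|_T$. Its zero divisor $H$ is transversal to every stratum of $T+\Supp\Gamma$ contained in $T$.
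\item $\sigma_i-\sigma_j$ is a section of $N$, where $N$ is regarded as a sheaf of meromorphic sections of $P$.
\end{enumerate}
Then the class $\xi\in H^1(T,N|_T)$ of the cocycle $(\sigma_i-\sigma_j)$ is zero.
\end{lem}
\begin{proof}
We may assume that $n\geq 2$. Let $E:=N-K_U-T$, so that $N|_T=\omega_T\otimes E$. Choose $r>0$ with $r\Gamma$ and $rb$ integral, together with an isomorphism $E^{\otimes r}\cong\Oo_U(r\Gamma)\otimes P^{\otimes rb}$. Let $\gamma$ be the canonical section of $\Oo_U(r\Gamma)$, and put $\tau_i:=\gamma\sigma_i^{rb}$. On $T$, the $\tau_i$ glue to a section $\tau$ of $E^{\otimes r}|_T$ with divisor $rD$, where $D:=\Gamma|_T+bH$.

Let $T^\circ:=T\setminus\Supp D$. Let $\mathbb V\subset E^{-1}|_{T^\circ}$ be the rank one local system spanned over $\Cc$ by the sections $e^{-1}$, where $e$ is a local $r$-th root of $\tau$.

\medskip

\noindent\textbf{Step 1.} We show that the natural map
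\begin{equation}\label{eq: hodge}
H^p_c(T^\circ,\mathbb V)\to H^p(T,E^{-1}|_T)
\end{equation}
is surjective for all $p$.

Consider the cyclic cover defined by $\tau$,
$$T':=\operatorname{Spec}_T\bigoplus_{k=0}^{r-1}E^{-k}|_T(\lfloor kD\rfloor),$$
and let $\Sigma\subset T'$ be the reduced preimage of $\Supp D$. By (1), there are local coordinates in which $T=\{x_1\cdots x_s=0\}$ and $D=\sum d_l\{z_l=0\}$ with $0<d_l\leq 1$. Put $w_l=z_l^{1/r}$. Locally, $T'$ is a disjoint union of quotients of $\{x_1\cdots x_s=0\}$ by finite groups acting diagonally on the $w_l$, and $\Sigma$ is the image of $\{\prod w_l=0\}$. So $T'$ and $\Sigma$ are locally finite quotients of unions of coordinate subspaces. Hence they are Du Bois (see \cite{KK10} and \cite[Chapter 6]{Kol13}). Since $T'$ is projective, \cite[Theorem 4.1]{Kov11} shows that
$$H^p_c(T'\setminus\Sigma,\Cc)\to H^p(T',I_\Sigma)$$
is surjective.

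We take the eigenspaces of $\mu_r$ corresponding to $k=1$. On the left we get $H^p_c(T^\circ,\mathbb V)$. The summand $E^{-1}|_T(\lfloor D\rfloor)$ is locally generated by $\prod w_l^{r\{d_l\}}$, so its intersection with $I_\Sigma$ is $E^{-1}|_T$. This proves that \eqref{eq: hodge} is surjective.

\medskip

\noindent\textbf{Step 2.} Let $\mathcal H:=\omega_U(*T)/\omega_U$, which contains $\omega_T=\omega_U(T)/\omega_U$. Multiplication gives a map $N|_{T^\circ}\to\mathcal Hom_\Cc(\mathbb V,\mathcal H)$. We show that $\xi$ maps to zero in $H^1(T^\circ,\mathcal Hom_\Cc(\mathbb V,\mathcal H))$.

Near a point of $U_i\cap T^\circ$, each root $e$ of $\tau$ extends uniquely to an $r$-th root $e_i$ of $\tau_i$ on $U$. By the assumption on $G$, the section $\sigma_i$ lies in $N(*T)$ near this point. So
$$\eta_i(e^{-1}):=\sigma_ie_i^{-1}\bmod\omega_U$$
defines a section $\eta_i$ of $\mathcal Hom_\Cc(\mathbb V,\mathcal H)$ on $U_i\cap T^\circ$.

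Near a point of $U_i\cap U_j\cap T^\circ$, write $\sigma_i=(1+u)\sigma_j$, where $u$ is holomorphic and vanishes on $T$. Then $e_i=(1+u)^be_j$. Therefore
$$\sigma_ie_i^{-1}-\sigma_je_j^{-1}=g(u)\,(\sigma_i-\sigma_j)e_j^{-1},\qquad g(u):=\frac{(1+u)^{1-b}-1}{u}.$$
The function $g(u)$ is holomorphic and equals $1-b$ on $T$. By (2), $(\sigma_i-\sigma_j)e_j^{-1}$ is a section of $\omega_U(T)$. Hence $\eta_i-\eta_j$ is the image of $(1-b)(\sigma_i-\sigma_j)$. Since $b\neq 1$, the claim follows.

\medskip

\noindent\textbf{Step 3.} We conclude by duality.

Let $v\in H^{n-2}(T,E^{-1}|_T)$. By Step 1, it comes from some $v^\circ\in H^{n-2}_c(T^\circ,\mathbb V)$. The image of $\xi\cup v\in H^{n-1}(T,\omega_T)$ in $H^{n-1}(T,\mathcal H)$ is obtained by pairing $v^\circ$ with the class considered in Step 2 and extending by zero. So this image vanishes.

For $l\geq 1$, the map $H^{n-1}(T,\omega_T)\to H^{n-1}(T,\omega_U(lT)/\omega_U)$ is Serre dual to $H^0(\Oo_{lT})\to H^0(\Oo_T)$. The latter is surjective, because $H^0(\Oo_T)$ consists of locally constant functions. Passing to the direct limit, we see that $H^{n-1}(T,\omega_T)\to H^{n-1}(T,\mathcal H)$ is injective. Thus $\xi\cup v=0$ for every $v$, and $\xi=0$ by Serre duality on $T$.
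\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: lifting}]
Choose $r\geq 2$ such that $rL$, $rM$ and $rF$ are Cartier, $rL\sim rM+rF$, and both $rM$ and $rL|_S$ are globally generated. Let $m=(k+1)r$ with $k\geq 0$. For $\lambda\geq 0$, let $X_\lambda\subset X$ be the subspace defined by $J_\lambda$, so that $X_0=S$.

\medskip

\noindent\textbf{Step 1.} We show that $H^0(X_\lambda,mL)\to H^0(S,mL)$ is surjective for $0\leq\lambda<m-1$.

By induction we may assume that $\lambda>0$, that $T:=T_\lambda\neq 0$, and that the claim holds for $X_{\lambda-}$. Let $M'$ be a general member of $\lambda\pi^*M$, and put
$$\Gamma:=R+\{\Delta_\lambda\}+M',\qquad P:=m\pi^*L,\qquad G:=\lfloor\Delta_\lambda\rfloor-T,\qquad b:=\frac{m-1-\lambda}{m}.$$
Then $(U,T+\Gamma)$ is log smooth and lc, and $0<b<1$. By \eqref{eq: floor} and $F\sim_\Qq L-M$, we have
$$N:=P-G\sim_\Qq K_U+T+\Gamma+bP.$$
The positive part of $G$ is supported in $\pi^*F$, and every component of $\pi^*F$ lies in $T$ or in $\{\Delta_\lambda\}$.

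Let $\sigma\in H^0(X_{\lambda-},mL)$ be general. By induction, $\sigma|_S$ is a general section of the globally generated line bundle $mL|_S$. Lift $\sigma$ locally to sections of $mL$ on $X$, and let $\sigma_i$ be their pullbacks to $U$. Condition (1) of Lemma \ref{lem: root} holds by Bertini's theorem. Condition (2) holds by the definition of $J_{\lambda-}$.

The obstruction to lifting $\sigma$ to $X_\lambda$ lies in $H^1(X,mL\otimes J_{\lambda-}/J_\lambda)$. By Lemma \ref{lem: filtration}, this group is $H^1(X,\pi_*(N|_T))$, which injects into $H^1(T,N|_T)$ by the Leray spectral sequence. The obstruction maps to the class of $(\sigma_i-\sigma_j)$, so it vanishes by Lemma \ref{lem: root}. General sections span $H^0(X_{\lambda-},mL)$, so every section lifts to $X_\lambda$.

\medskip

\noindent\textbf{Step 2.} We show that $H^0(X,mL)\to H^0(S,mL)$ is surjective for $k\gg 0$.

Let $\mathcal A:=\Oo_X(rL)\otimes J_0$ and
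$$H_{k,l}:=H^1(X,\mathcal A(krM+lrF)).$$
The canonical section of $rF$ gives maps $H_{k,l}\to H_{k,l+1}$. Apply the theorems of Grauert and Serre to the morphism defined by $|rM|$. They show that $\bigoplus_{k\geq 0}H_{k,0}$ is a finitely generated module over $\operatorname{Sym}H^0(X,rM)$. So the increasing sequence of submodules
$$\bigoplus_{k\geq 0}\ker(H_{k,0}\to H_{k,l})$$
is constant for $l\geq l_0$, for some $l_0$. Take $k\geq l_0$.

The obstruction $o$ to extending a section of $mL|_S$ to $X$ lies in $H^1(X,mL\otimes J_0)=H_{k,k}$. Since $kr<m-1$, the section lifts to $X_{kr}$ by Step 1. So $o$ is the image of some $o'\in H^1(X,mL\otimes J_{kr})=H_{k,0}$. Now $o$ maps to zero in $H^1(X,mL)$, hence also in $H_{k,k+1}$, because $\Oo_X\subset J_0(rF)$. By the choice of $k$, the image of $o'$ is already zero in $H_{k,k}$. Thus $o=0$.

It follows that $|mL|$ has no base point on $S$. It has none outside $S$, since $mL\sim mM+mF$.
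\end{proof}

\section{The dlt case}

Throughout this section $X$ has dimension $n$, and we assume $(\mathrm G_{n-1})$. Our aim is the following theorem.

\begin{thm}\label{thm: dlt}
Let $(X,\Delta)$ be a $\Qq$-factorial pair with $K_X+\Delta\sim_\Qq M+F$, where $M$ is semi-ample and $F\geq 0$. Assume that $S:=\Supp F$ is projective and that $(X,\Delta\vee S)$ is dlt. Then there is a bimeromorphic map $X\dashrightarrow X^\sharp$ which extracts no divisor and contracts only components of $S$, such that:
\begin{enumerate}
\item $(X^\sharp,\Delta^\sharp)$ is a $\Qq$-factorial dlt pair and $K_{X^\sharp}+\Delta^\sharp$ is semi-ample, where $\Delta^\sharp$ is the strict transform of $\Delta$.
\item The strict transform of $S\wedge\lfloor\Delta\rfloor$ is projective.
\end{enumerate}
\end{thm}

We first construct the steps of an MMP for supported pairs (Lemma \ref{lem: step}) and prove a termination statement (Lemma \ref{lem: termination}). We then treat supported pairs (Lemmas \ref{lem: inner} and \ref{lem: outer}) and reduce the theorem to that case.

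\begin{defn}
Let $(X,\Delta;M,F)$ be a supported pair. Let $f: S\to W$ be a morphism to a projective scheme, not an isomorphism, with $f_*\Oo_S=\Oo_W$. We call $f$ \emph{admissible} if:
\begin{itemize}
\item $-L|_S$ is $f$-ample, and $M\cdot C=0$ for every curve $C$ contracted by $f$;
\item for every Weil divisor $G$ on $X$ there is $c\in\Qq$ such that $(G+cL)\cdot C=0$ for all these curves.
\end{itemize}
\end{defn}

\begin{lem}\label{lem: step}
Let $f: S\to W$ be admissible, and let $Z'\subset W$ be the set of points whose fiber has positive dimension. Then there are projective bimeromorphic morphisms of normal compact varieties
$$X\xrightarrow{\ \varphi\ }X'\xleftarrow{\ \varphi^+}X^+$$
with the following properties. Strict transforms on $X^+$ carry a superscript $+$.
\begin{enumerate}
\item $W\subset X'$ and $\varphi|_S=f$. Both morphisms are isomorphisms over $X'\setminus Z'$.
\item $X\dashrightarrow X^+$ extracts no divisor, and $L^+:=K_{X^+}+\Delta^+$ is $\varphi^+$-ample.
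\item A $\Qq$-line bundle on $X$ which is zero on the contracted curves descends to $X'$.
\item $a(E,X,\Delta)\leq a(E,X^+,\Delta^+)$ for every divisor $E$ over $X$, with strict inequality if the center of $E$ maps into $Z'$. The same holds for the pairs obtained by adjunction on an lc center $V\subset S$ with $f(V)\not\subset Z'$ and on its strict transform.
\item $(X^+,\Delta^+;M^+,F^+)$ is a supported pair. If $rM$ is Cartier and free, so is $rM^+$.
\end{enumerate}
\end{lem}
\begin{proof}
\noindent\textbf{Step 1.} We construct $\varphi$.

For $\lambda\geq 0$, the class $-(L+\lambda F)|_S$ is $f$-ample, since $F$ and $L$ agree on contracted curves. By \eqref{eq: floor}, Lemma \ref{lem: filtration} and Theorem \ref{thm: vanishing}, we have $R^1f_*(J_{\lambda-}/J_\lambda)=0$.

Let $A:=rF$ be Cartier, and regard $f$ as a continuous map on the underlying space of $A$. We have $J_{(kr)-}=\Oo_X(-kA)$ for $k\geq 0$. So the sheaves $\Oo_A(-kA)$ and $J_0/\Oo_X(-A)$ are successive extensions of sheaves $J_{\lambda-}/J_\lambda$, and their $R^1f_*$ vanish. In particular, $f_*\Oo_A\to\Oo_W$ is surjective.

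Locally on $W$, choose a closed embedding into a polydisc and lift the coordinate functions to $A$. This gives a proper morphism from an open subspace of $A$ to the polydisc, with underlying map $f$. Its Stein factorization shows that $A':=(W,f_*\Oo_A)$ is a complex space and that $A\to A'$ is a morphism.

By Theorem \ref{thm: fujiki}, this morphism extends to $\varphi: X\to X'$. After Stein factorization, $X'$ is normal. The reduced image of $S$ is still $W$, since $f_*\Oo_S=\Oo_W$. The non-trivial fibers of $\varphi$ are those of $f$. So $-L$ is $\varphi$-ample, and $\varphi$ is an isomorphism over $X'\setminus Z'$.

\medskip

\noindent\textbf{Step 2.} We construct $X^+$.

For $0<\epsilon\ll 1$, the pair $(X,\Delta-\epsilon\lfloor\Delta\rfloor)$ is klt, and its log canonical divisor is $\varphi$-anti-ample. So (3) follows from the relative base point free theorem. Locally over $X'$, add to this boundary a general member of the $\varphi$-ample class $\epsilon\lfloor\Delta\rfloor-\frac12L$. We get a klt pair with log canonical class $\frac12L$. By Theorem \ref{thm: analytic mmp}(1), the log canonical model $X^+$ of $(X,\Delta)$ over $X'$ exists. It satisfies (1) and (2).

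\medskip

\noindent\textbf{Step 3.} We prove (4) and (5).

Let $Y$ be the normalized graph of $X\dashrightarrow X^+$, with projections $p$ and $q$. The divisor $p^*L-q^*L^+$ is exceptional and anti-ample over $X'$. By the negativity lemma it is effective. It is negative on every curve contracted by $Y\to X'$, so its support is the whole preimage of $Z'$. This gives the first part of (4), and shows that $(X^+,\Delta^+)$ is dlt. Restricting this divisor to the strict transform of $V$ gives the second part.

Let $G$ be a Weil divisor on $X$. By (3), we have $G+cL\sim_\Qq\varphi^*G'$ for some $c$ and some $\Qq$-line bundle $G'$. Then $G^++cL^+\sim_\Qq(\varphi^+)^*G'$. So $X^+$ is $\Qq$-factorial. The morphism defined by $|rM|$ factors through $X'$, which gives the assertion on $M^+$. Finally, $S^+$ maps to $W$ and $L^+|_{S^+}$ is relatively ample. So $S^+$ is projective.
\end{proof}

We call $X\dashrightarrow X^+$ a \emph{step}. Two $\Rr$-line bundles $N$ on $S$ and $N^+$ on $S^+$ are \emph{compatible} if, for some $c\in\Rr$, both $N+cL|_S$ and $N^++cL^+|_{S^+}$ are pullbacks of the same $\Rr$-line bundle on $W$. In a \emph{sequence of steps}, $\Delta$ and $S$ are always replaced by their strict transforms, but we allow the decomposition $L\sim_\Qq M+F$ to change between steps.

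\begin{lem}\label{lem: termination}
There is no infinite sequence of steps $X_1\dashrightarrow X_2\dashrightarrow\cdots$ that admits
\begin{itemize}
\item $\Rr$-line bundles $N_i$ on $S_i$, with $N_i$ and $N_{i+1}$ compatible, and
\item indices $i_1<i_2<\cdots$ and real numbers $s_1>s_2>\cdots>0$,
\end{itemize}
such that $L_{i_k}|_{S_{i_k}}+sN_{i_k}$ is semi-ample for all $k$ and all $s\in[s_{k+1},s_k]$.
\end{lem}
\begin{proof}
Suppose that such a sequence exists. We adapt Shokurov's special termination argument (cf.\ \cite{Fuj07}), discarding finitely many steps whenever convenient.

By Lemma \ref{lem: step}(4), every lc center on $X_{i+1}$ is the transform of an lc center on $X_i$ that is not mapped into $Z_i'$. So we may assume that no lc center is ever mapped into $Z_i'$. We prove by induction on $d$ that, for $i\gg 0$, the image of every lc center $V_i\subset S_i$ of dimension $\leq d$ is disjoint from $Z_i'$. For $d=n-1$ this is absurd. The case $d=0$ is clear.

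Let $V_i$ be the transforms of an lc center of dimension $d$, and let $(V_i,\Theta_i)$ be given by adjunction. By induction, we may assume that $V_i\dashrightarrow V_{i+1}$ is an isomorphism of pairs near $\lfloor\Theta_i\rfloor$ and $\lfloor\Theta_{i+1}\rfloor$.

\medskip

\noindent\textbf{Step 1.} We reduce to the case where the maps $V_i\dashrightarrow V_{i+1}$ are isomorphisms in codimension one which transform $\Theta_i$ into $\Theta_{i+1}$.

Let $E$ be a prime divisor on $V_{i+1}$ that maps into $Z_i'$. Then
$$a(E,V_1,\Theta_1)\leq a(E,V_i,\Theta_i)<a(E,V_{i+1},\Theta_{i+1})\leq 1,$$
and the center of $E$ on $V_1$ is not contained in $\lfloor\Theta_1\rfloor$. As $(V_1,\Theta_1)$ is klt outside $\lfloor\Theta_1\rfloor$, there are only finitely many such $E$. Each time a given $E$ occurs in this way, its coefficient in $\Theta_{i+1}$ is smaller than the previous time. By the DCC in Lemma \ref{lem: adjunction}, it occurs finitely often. So eventually the maps extract no divisor and push $\Theta_i$ forward to $\Theta_{i+1}$. A sequence of birational contractions of projective varieties contracts only finitely many divisors, and the reduction follows.

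\medskip

\noindent\textbf{Step 2.} We show that the pairs $(V_{i_k},\Theta_{i_k})$ are crepant to each other for $k\gg 0$.

We may assume that $i_1=1$. For $k\geq 2$ let $u_k:=s_k/(s_1-s_k)$. These numbers strictly decrease to some $u_\infty\geq 0$. Let $(\tilde V,\tilde\Theta)$ be a $\Qq$-factorial dlt model of $(V_1,\Theta_1)$. Choose a general effective $\Rr$-divisor $P\sim_\Rr(L_1+s_1N_1)|_{V_1}$, with pullback $\tilde P$, such that $(\tilde V,\tilde\Theta+u_2\tilde P)$ is dlt.

By compatibility, the strict transform $P_i$ on $V_i$ satisfies $P_i\sim_\Rr(L_i+s_1N_i)|_{V_i}$. Hence $K_{V_{i_k}}+\Theta_{i_k}+uP_{i_k}$ is nef for $u\in[u_{k+1},u_k]$. By Step 1 and the negativity lemma, $V_{i_k}$ is a weak lc model of $(\tilde V,\tilde\Theta+u\tilde P)$ for these $u$. In particular, $D_u:=K_{\tilde V}+\tilde\Theta+u\tilde P$ is pseudo-effective for $u\in[u_\infty,u_2]$.

By $(\mathrm G_{n-1})$ we may run a terminating $D_{u_\infty}$-MMP. For $0<\epsilon\ll 1$ it is also a partial $D_{u_\infty+\epsilon}$-MMP. We continue with a terminating $D_{u_\infty+\epsilon}$-MMP, which for $\epsilon\ll 1$ is $D_{u_\infty}$-trivial by \cite[Proposition 3.2]{Bir11}. Its output $V''$ is a weak lc model of $(\tilde V,\tilde\Theta+u\tilde P)$ for all $u\in[u_\infty,u_\infty+\epsilon]$.

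Weak lc models of a pair are crepant to each other. So for $k\gg 0$ and $u\in[u_{k+1},u_k]$, the transforms of $D_u$ on $V_{i_k}$ and on $V''$ have the same pullback to a common resolution. Both pullbacks are affine in $u$, so they also agree at $u=0$. This proves the claim of this step.

\medskip

By monotonicity, the log discrepancies of $(V_i,\Theta_i)$ are independent of $i\gg 0$. By Lemma \ref{lem: step}(4), no point of $V_i$ maps into $Z_i'$ for $i\gg 0$. This completes the induction.
\end{proof}

From now on we use the same letter for a divisor and its transforms.

\begin{lem}\label{lem: inner}
Let $(X,\Delta;M,F)$ be a supported pair. After finitely many steps for this supported pair, $(L+tM)|_S$ is nef for some $t>0$.
\end{lem}
\begin{proof}
Let $rM$ be Cartier and free, and put $t:=2nr$ and $\tilde L:=L+tM$. An $\tilde L$-negative extremal ray of $\NE(S)$ is $L$-negative, so it is $M$-trivial by the length bound in Theorem \ref{thm: cone}. This remains true after any number of steps. The steps for $(X,\Delta;M,F)$ are the same as those for the supported pair \eqref{eq: add M}. We work with the latter, whose log canonical divisor is $\tilde L$.

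Choose $\Qq$-line bundles $A_1,\dots,A_\rho$ on $S$ which form a basis of $N^1(S)_\Qq$. Choose an ample $N=\sum\epsilon_jA_j$, where the real numbers $\epsilon_j$ are linearly independent over $\Qq$. The following conditions hold, and we show that they can be preserved.
\begin{itemize}
\item[(a)] For every Weil divisor $G$ on $X$, the restriction $G|_S$ is numerically a rational combination of the $A_j$.
\item[(b)] $\tilde L|_S+sN$ is ample for some $s>0$.
\end{itemize}

Suppose that $\tilde L|_S$ is not nef. Let $s'\in(0,s)$ be the smallest number such that $\tilde L|_S+s'N$ is nef. This class cuts out a non-zero face of $\NE(S)$. The face is $\tilde L$-negative by (b), hence $M$-trivial. Let $f: S\to W$ be its contraction.

Let $C$ and $C'$ be contracted curves, and choose $c\in\Qq$ with $\tilde L\cdot(C-cC')=0$. Then $N\cdot(C-cC')=0$. By linear independence, $A_j\cdot(C-cC')=0$ for all $j$. So
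$$A_j+c_j\tilde L|_S=f^*A_j'$$
for some $c_j\in\Qq$ and some $\Qq$-line bundles $A_j'$ on $W$. By (a), $f$ is admissible. Moreover $\sum\epsilon_jc_j=1/s'$, so $\tilde L|_S+s'N=f^*A'$ with $A':=s'\sum\epsilon_jA_j'$. By the cone theorem, $f^*A'$ stays nef when $A'$ is slightly perturbed, so $A'$ is ample.

Perform the step given by Lemma \ref{lem: step}. Let $f^+: S^+\to W$ be the induced morphism, and put
$$A_j^+:=(f^+)^*A_j'-c_j\tilde L^+|_{S^+},\qquad N^+:=\sum\epsilon_jA_j^+.$$
Suppose that $G|_S\equiv\sum g_jA_j$. Then $G+(\sum g_jc_j)\tilde L$ descends to $X'$, and its restriction to $W$ is numerically $\sum g_jA_j'$. So $G^+|_{S^+}\equiv\sum g_jA_j^+$, and (a) is preserved. We have $\tilde L^+|_{S^+}+s'N^+=(f^+)^*A'$, and $\tilde L^+|_{S^+}$ is $f^+$-ample. So (b) holds on $S^+$ for every number slightly smaller than $s'$.

We repeat the construction. The bundles $N$ and $N^+$ are compatible, and the thresholds $s'$ strictly decrease. On each model, $\tilde L|_S+sN$ is semi-ample for $s$ between the two corresponding thresholds. By Lemma \ref{lem: termination}, the process stops, and then $\tilde L|_S$ is nef.
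\end{proof}

\begin{lem}\label{lem: outer}
Let $(X,\Delta;M,F)$ be a supported pair. After a finite sequence of steps, $L$ is semi-ample.
\end{lem}
\begin{proof}
We construct models $X^{(k)}$ and rational numbers $1=s_1>s_2>\cdots\geq 0$ such that $M_k:=L-s_kF$ is semi-ample on $X^{(k)}$. We start with $X^{(1)}=X$, and we stop when $s_k=0$.

Suppose that $s_k>0$. Apply Lemma \ref{lem: inner} to $(X^{(k)},\Delta;M_k,s_kF)$, and call the result $X^{(k+1)}$. On this model $M_k$ is still semi-ample, and there is a smallest $t\geq 0$ such that $(L+tM_k)|_S$ is nef.

We claim that $t$ is rational. If $t>0$, it is the supremum of the ratios $-(L\cdot C)/(M_k\cdot C)$, where $C$ runs over the generators of the $L$-negative extremal rays given by Theorem \ref{thm: cone}. The numerators take finitely many values, and the denominators are positive integer multiples of a fixed rational number. So the supremum is attained, which proves the claim.

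By \eqref{eq: add M}, $L+tM_k$ is the log canonical divisor of a supported pair. Its restriction to $S$ is semi-ample by Lemma \ref{lem: adjunction} and $(\mathrm G_{n-1})$. By Theorem \ref{thm: lifting},
$$L+tM_k=(1+t)(L-s_{k+1}F),\qquad s_{k+1}:=\frac{t}{1+t}s_k,$$
is semi-ample on $X^{(k+1)}$.

Suppose that $s_k>0$ for all $k$. By the minimality of $t$, the class $(L-sF)|_S$ is not nef on $X^{(k+1)}$ for $0\leq s<s_{k+1}$. So every round after the first contains at least one step. The bundles $N:=-F|_S$ are compatible along all these steps, because $L-s_kF$ descends in each step of the $k$-th round. Finally, $L-sF$ is semi-ample on $X^{(k+1)}$ for $s\in[s_{k+1},s_k]$. This contradicts Lemma \ref{lem: termination}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: dlt}]
We use induction on the number $\theta$ of components of $S$ that are not in $\lfloor\Delta\rfloor$. The case $\theta=0$ is Lemma \ref{lem: outer}.

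Suppose that $\theta>0$. Write $F=F'+F''$, where $F'$ is the part of $F$ supported in $\lfloor\Delta\rfloor$. Let $\lambda>0$ be the largest number such that $\Delta+\lambda F''$ is a boundary. Let $M_\lambda$ be a general member of $\lambda M$, and put $\Theta:=\Delta+\lambda F''+M_\lambda$. Then $(X,\Theta\vee S)$ is dlt, and
$$K_X+\Theta\sim_\Qq(1+\lambda)M+(F+\lambda F'').$$
Fewer than $\theta$ components of $S$ lie outside $\lfloor\Theta\rfloor$. So the induction hypothesis gives a map $X\dashrightarrow Y$ for $(X,\Theta)$.

The pair $(Y,\Delta)$ is $\Qq$-factorial dlt, since $(Y,\Theta)$ is. On $Y$ we have
$$K_Y+\Delta\sim_\Qq\frac1{1+\lambda}(K_Y+\Theta)+\frac\lambda{1+\lambda}F'.$$
The first summand is semi-ample. The support of the second is the transform of $S\wedge\lfloor\Delta\rfloor$. It lies in the transform of $S\wedge\lfloor\Theta\rfloor$, so it is projective. Thus we have a supported pair, and Lemma \ref{lem: outer} completes the proof.
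\end{proof}

\section{Proof of the main theorems}

\begin{lem}\label{lem: modification}
Let $(X,B)$ be an lc pair such that $\kappa(K_X+B)\geq 0$ and $Z:=\Bb(K_X+B)$ is projective. Then there is a projective bimeromorphic morphism $\mu: Y\to X$ from a $\Qq$-factorial variety with the following properties. Let $\Delta$ be $\mu^{-1}_*B$ plus the reduced exceptional divisor.
\begin{enumerate}
\item $S:=\mu^{-1}(Z)$ is a projective divisor, and $(Y,\Delta\vee S)$ is dlt.
\item $K_Y+\Delta=\mu^*(K_X+B)+G$, where $G\geq 0$ is exceptional and supported in $S$.
\item $K_Y+\Delta\sim_\Qq M+F$, where $M$ is semi-ample, $F\geq 0$, and $\Supp F=S=\Bb(K_Y+\Delta)$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $m$ with $\Bs|m(K_X+B)|=Z$, and let $X_0\to X$ be the normalized blow-up of the base ideal. The pullback of $K_X+B$ is $M+F_0$, where $M$ is semi-ample and $F_0\geq 0$ is $\Qq$-Cartier with support the preimage of $Z$.

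Let $g: U\to X_0$ be a log resolution of $F_0$ and the strict transform of $B$, with an exceptional divisor $E\geq 0$ such that $-E$ is $g$-ample. Let $\Theta$ be the strict transform of $B\vee\Supp F_0$ plus $\Exc(g)$. For $0<\delta\ll 1$, the divisor $A:=-E-\delta\lfloor\Theta\rfloor$ is $g$-ample. Over $X\setminus Z$ we have $K_U+\Theta=g^*(K_X+B)+G_U$, with $G_U\geq 0$ exceptional. Choose a rational $s>0$ so small that $(U,\Theta+sA)$ is a klt pair and every component of $G_U$ has positive coefficient in $G_U+sA$.

By Theorem \ref{thm: analytic mmp}(2), a $(K_U+\Theta+sA)$-MMP over $X_0$ with scaling of $A$ ends with a $\Qq$-factorial model $Y$. Each contracted ray is $A$-positive, hence $(K_U+\Theta)$-negative. So $(Y,\Theta)$ is dlt. Over $X\setminus Z$, the transform of $G_U+sA$ is relatively nef, and its pushforward to $X$ is $\leq 0$. By the negativity lemma, this transform is $\leq 0$. So $G_U$ is contracted.

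Since $\Theta=\Delta\vee S$ on $Y$, we obtain (1) and (2). For (3), let $F$ be the pullback of $F_0$ plus $G$. The equality $\Bb(K_Y+\Delta)=S$ follows from (2).
\end{proof}

\begin{thm}\label{thm: under G}
Assume $(\mathrm G_{n-1})$. Then conclusions (1) and (2) of Theorem \ref{thm: technical} hold for every lc pair $(X,B)$ of dimension $n$ such that $\kappa(K_X+B)\geq 0$ and $\Bb(K_X+B)$ is projective.
\end{thm}
\begin{proof}
Take $(Y,\Delta)$ as in Lemma \ref{lem: modification} and $Y\dashrightarrow Y^\sharp$ as in Theorem \ref{thm: dlt}. Put $L:=K_Y+\Delta$ and $L^\sharp:=K_{Y^\sharp}+\Delta^\sharp$. The map is a composition of steps, so it has a common resolution $p: \hat Y\to Y$, $q: \hat Y\to Y^\sharp$ with $p$ and $q$ projective. Comparing discrepancies, write
$$p^*L+E_1=q^*L^\sharp+E_2,$$
where $E_1,E_2\geq 0$ are $q$-exceptional and have no common component. Then $p_*E_1$ is supported in $S$.

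We claim that every component of $S$ lies in $\Bb(L+p_*E_1)$. Otherwise, some effective $D\sim_\Qq L+p_*E_1$ omits a component of $S$. Represent $M$ by a general member, and consider
$$D_t:=(1-t)(M+F)+t(D-p_*E_1),\qquad 0\leq t\leq 1.$$
All components of $S$ have positive coefficient in $D_0$, and one of them has coefficient $\leq 0$ in $D_1$. Let $t$ be the first value at which one of these coefficients vanishes. Then $t$ is rational, $0\leq D_t\sim_\Qq L$, and $D_t$ omits a component of $S=\Bb(L)$. This contradiction proves the claim.

As $q^*L^\sharp$ is semi-ample, the claim gives $S\subset\Supp p_*E_2$. So every component of $S$ is contracted by $Y\dashrightarrow Y^\sharp$, and its log discrepancy strictly increases. No other divisor is contracted. Thus $(Y^\sharp,\Delta^\sharp)$ is a good log minimal model of $(X,B)$. If $(X,B)$ is klt, every $\mu$-exceptional divisor is a component of $G$, hence of $S$, and so is contracted. Then $X\dashrightarrow Y^\sharp$ extracts no divisor. This proves (1).

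For (2), note that $p_*E_1=0$, because $E_1$ and $E_2$ have no common component. We have
$$(\mu p)^*(K_X+B)=q^*L^\sharp+E,\qquad E:=E_2-E_1-p^*G.$$
The divisor $-E$ is nef over $X$, and the pushforward of $E$ to $X$ is effective. So $E\geq 0$. Since $E\leq E_2$, it is $q$-exceptional. Under the hypothesis of (2), $K_X+B$ is non-negative on all curves of $X$, so $E$ is $q$-nef. By the negativity lemma $E=0$. Hence $K_X+B$ is semi-ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: technical}]
By Theorem \ref{thm: under G}, it suffices to prove $(\mathrm G_{n-1})$. Let $(V,\Theta)$ be a projective lc pair with real coefficients, of dimension $\leq n-1$, with $K_V+\Theta$ pseudo-effective. By our assumption and \cite[Theorem 1.4]{Has18}, $(V,\Theta)$ has a log minimal model, and $K_V+\Theta$ is $\Rr$-linearly equivalent to an effective divisor. If $(V,\Theta)$ is $\Qq$-factorial dlt, an MMP with ample scaling therefore terminates \cite[Theorem 4.1]{Bir12}. This is the first part of $(\mathrm G_{n-1})$.

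If $\Theta$ is rational, we also get $\kappa(K_V+\Theta)\geq 0$. So the second part follows by induction on $\dim V$ from conclusion (2) of Theorem \ref{thm: under G}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $\kappa(X)\geq 0$, apply Theorems \ref{thm: technical} and \ref{thm: nv} and Lemma \ref{lem: nu}. Otherwise $X=\Bb(K_X)$ is projective, and $K_X$ is not pseudo-effective by Theorem \ref{thm: nv}. Then $\nu(X)=-\infty$, and $X$ has a Mori fiber space by \cite[Corollary 1.3.3]{BCHM10}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: curves}]
The set $\Bb(K_X)$ is compact of dimension $\leq 1$, hence projective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
If $\kappa(K_X+B)=-\infty$, then $X$ is projective and $K_X+B$ is nef. This contradicts Theorem \ref{thm: nv} and \cite[Theorem 1.4]{Has18}. So $\kappa(K_X+B)\geq 0$, and Theorems \ref{thm: technical}(2) and \ref{thm: nv} apply.
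\end{proof}

\section{Examples and discussions}

\subsection{Failure of abundance in numerical dimension one}

We follow the method of Wilson \cite{Wil81}, which uses the families of tori of Atiyah \cite{Ati58}. Only the choice of the base surface is different.

\begin{proof}[Proof of Theorem \ref{thm: example}]
Let $Y_0$ be the blow-up of $\mathbb P^2$ at nine very general points of a smooth cubic, and let $C$ be the strict transform of the cubic. Then $K_{Y_0}=-C$, the curve $C$ is nef, and $C^2=0$. Since $\Oo_C(C)$ is not torsion, $\kappa(C)=0$.

Let $|A|$ be the free pencil of lines through the first point. We have $H^1(Y_0,A)=0$ and $(C+A)\cdot C=2$, so $|C+A|$ is free. Let $\rho: Y\to Y_0$ be the double cover branched along a smooth member of $|4(C+A)|$. Then $K_Y=\rho^*(C+2A)$.

Choose sections $s_1,s_2$ of $\rho^*A$ with no common zero. The four sections
$$(s_1,s_2),\qquad(is_1,-is_2),\qquad(-s_2,s_1),\qquad(is_2,is_1)$$
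of $\rho^*A\oplus\rho^*A$ are linearly independent over $\Rr$ at every point. Indeed, their combination with real coefficients $a,b,c,d$ is obtained from $(s_1,s_2)$ by a matrix of determinant $a^2+b^2+c^2+d^2$. The quotient of the total space by the lattice they span is a compact fourfold $X$, with a smooth morphism $f: X\to Y$. Since $T_{X/Y}=f^*\rho^*(A\oplus A)$, we have
$$K_X=f^*(K_Y-2\rho^*A)=(\rho f)^*C.$$
So $K_X$ is nef and $\kappa(X)=0$.

For every coherent sheaf $\mathcal F$ on $Y_0$ we have $h^0(\mathcal F(mC))=O(m)$, and the growth is linear when $\mathcal F$ is a sufficiently ample line bundle. By the projection formula, $\nu(X)=1$. For $n>4$, take the product with an abelian variety.
\end{proof}

\subsection{Further discussions}

\begin{rem}
The hypothesis of Theorem \ref{thm: main} does not force $X$ to be bimeromorphic to a K\"ahler manifold. For instance, take the product of a Kodaira surface and a projective manifold with semi-ample canonical bundle, and blow up a projective submanifold. So the theorem cannot be reduced to the K\"ahler case by changing the model.
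\end{rem}

\begin{rem}
We do not prove Theorem \ref{thm: main} with ``projective'' replaced by ``K\"ahler''. That statement would also contain abundance for compact K\"ahler manifolds. Our argument would need K\"ahler versions of Theorem \ref{thm: cone} and of the gluing theorem of \cite{FG14}, on a reducible divisor whose K\"ahler class need not extend to $X$.
\end{rem}

\end{document}
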